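# A short proof of the classification of partially hyperbolic diffeomorphisms with constant exponents in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasco, Pujals and Rodriguez-Hertz classified the partially hyperbolic diffeomorphisms of closed 3-manifolds that have smooth invariant distributions and constant exponents. We give a short, elementary proof. One averaging formula makes the derivative of the center flow constant. One recurrence lemma then shows that either this flow is periodic or it contains an iterate of the diffeomorphism. No theorem from hyperbolic dynamics or foliation theory is used.

## 1. Introduction

Manifolds are connected. Maps, metrics and bundles are $C^\infty$ unless stated otherwise.

Let $f$ be a diffeomorphism of a closed 3-manifold $M$ that preserves a smooth splitting into lines $TM=E^s\oplus E^c\oplus E^u$. It has *constant exponents* if, for some Riemannian metric and some positive constants $\lambda_s,\lambda_c,\lambda_u$,
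$$\|Df(v)\|=\lambda_\sigma\|v\|\qquad (v\in E^\sigma,\ \sigma=s,c,u).$$
These constants are the absolute values of the eigenvalues in [CPR]. Partial hyperbolicity then means that $\lambda_s<1<\lambda_u$ and $\lambda_s<\lambda_c<\lambda_u$.

**Theorem.** *Let $f$ be a partially hyperbolic diffeomorphism of a closed 3-manifold $M$, with smooth invariant distributions and constant exponents.*

1. *If $\lambda_c\ne1$, then $f$ is $C^\infty$ conjugate to a hyperbolic automorphism of $\mathbb T^3$.*
2. *If $\lambda_c=1$, then $f$ lifts to a finite cover $\hat M$, and an iterate $F$ of the lift satisfies one of the following.*
   - *(a) There are a smooth principal circle bundle $\pi:\hat M\to\mathbb T^2$ and a hyperbolic automorphism $A$ of $\mathbb T^2$ such that $\pi\circ F=A\circ\pi$.*
   - *(b) $F$ is a time-$t$ map of an Anosov flow that is $C^\infty$ conjugate to a constant-roof suspension of a hyperbolic automorphism of $\mathbb T^2$.*
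   - *(c) $F$ is a time-$t$ map of an Anosov flow that, after a constant rescaling of time, is $C^\infty$ conjugate to the diagonal flow on $\Gamma\backslash\widetilde{SL}(2,\mathbb R)$, for a cocompact lattice $\Gamma$.*

This contains Theorem 1 of Carrasco, Pujals and Rodriguez-Hertz [CPR]. That theorem also assumes that $M$ is orientable and, in part 2, that $f$ is transitive or real analytic. In case (c) it asserts only a smooth orbit equivalence.

### Previous proofs

The proof of part 1 in [CPR] starts from the topological classification of Anosov diffeomorphisms in dimension three and compares entropies. For part 2 it finds a closed center leaf, studies return maps and homoclinic orbits of the center flow, and applies Ghys's classification of Anosov flows with smooth distributions [G].

The simplest earlier proof we know is due to Allout and Moghaddamfar [AM]. They study the Lie brackets of the invariant frame and remove the transitivity or analyticity hypothesis. They show that, up to a finite cover and an iterate, $f$ is an affine map of a compact quotient of one of four groups: $\mathbb R^3$, the Heisenberg group, $\mathrm{Sol}$ or $\widetilde{SL}(2,\mathbb R)$. Their proof for smooth frames relies on Sard's theorem, and a different argument covers $C^1$ frames. To reach alternatives (a)–(c) by this route, one must then examine the lattices and affine maps of each group.

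There are also classifications without constant exponents. Mion-Mouton [MM] treats smooth splittings for which $E^s\oplus E^u$ is contact and every point is non-wandering. Leguil, Xu and Zhang [LXZ] treat volume-preserving maps with Lipschitz $E^s\oplus E^u$ and absolutely continuous center foliation. Both use considerably heavier tools.

### What is new

Our contribution is the proof. We start from the same bracket computation as [AM]. In the Anosov case it gives a commuting frame, as it does there, and we add a few lines showing that no cover or iterate is needed. The difficulty lies in the case $\lambda_c=1$, which we settle with two short lemmas.

- **Lemma 2** rescales the frame so that its brackets become constant. It uses a single integral formula, with no regular values, invariant tori or case distinctions.
- **Lemma 3** says that a frame-preserving map commuting with $f$ has a power in the center flow. Applied to one map, it closes all center leaves. Applied to another, it embeds an iterate of $f$ in the flow. It replaces both the periodic and homoclinic orbit arguments of [CPR] and the group-by-group study of affine maps.

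The ideas behind these lemmas come from elsewhere. Lemma 2 uses the vanishing discount method of Lions, Papanicolaou and Varadhan (see [DFIZ]). Lemma 3 adapts the classical argument that an expansive map has a discrete centralizer [W].

Besides calculus on manifolds and the Arzelà–Ascoli theorem, we use three textbook facts [L, Chapters 20 and 21].

- A free smooth circle action defines a principal bundle over a smooth quotient manifold.
- If the infinitesimal generators of an action of a Lie group $G$ form a frame, then all orbits are open. So the action is transitive, and the manifold is the quotient of $G$ by a discrete stabilizer.
- (Lie–Palais.) A finite-dimensional Lie algebra of vector fields on a closed manifold integrates to a right action of the corresponding simply connected group, in which $\exp(tX)$ acts as the time-$t$ map of $X$.

The last fact is needed only to identify the flow in case (c).

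## 2. Brackets and the Anosov case

In this section $M$ is closed of dimension $n\in\{2,3\}$. The diffeomorphism $f$ preserves a smooth splitting of $TM$ into $n$ line bundles, and multiplies lengths in them by constants $\lambda_1,\dots,\lambda_n>0$.

Redefine the metric so that the lines are orthogonal, keeping the lengths in each line. The Jacobian of $f$ is then constant. Since the total volume is finite,
$$\lambda_1\cdots\lambda_n=1.\tag{1}$$

We repeatedly use the following observation, proved by taking the maximum of $|h|$.

> **(P)** If $h:M\to\mathbb R$ is continuous and $h\circ f=\mu h$ for a positive constant $\mu\neq1$, then $h=0$.

Let $X_1,\dots,X_n$ be local unit vector fields along the lines, and write $[X_i,X_j]=\sum_k c_{ij}^kX_k$. The $X_i$ are unique up to sign, so the functions $|c_{ij}^k|$ are defined on all of $M$. Since $f_*X_i=\pm\lambda_iX_i$ and $f_*$ preserves brackets,
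$$\lambda_i\lambda_j\,(c_{ij}^k\circ f)=\pm\lambda_k\,c_{ij}^k.\tag{2}$$
The sign is $+$ if $f_*X_i=\lambda_iX_i$ for all $i$. Applying (P) to $|c_{ij}^k|$ gives
$$c_{ij}^k=0\quad\text{unless}\quad\lambda_k=\lambda_i\lambda_j.\tag{3}$$

**Lemma 1.** *If no $\lambda_i$ equals $1$, then $f$ is $C^\infty$ conjugate to a hyperbolic automorphism of $\mathbb T^n$.*

*Proof.* Let $i\neq j$. The equality $\lambda_k=\lambda_i\lambda_j$ would give $\lambda_j=1$ if $k=i$, and $\lambda_i=1$ if $k=j$. For any other $k$ it would give $\lambda_k^2=1$, by (1). So the $X_i$ commute, by (3).

On the universal cover the $X_i$ are globally defined and complete. They generate a transitive $\mathbb R^n$-action, whose discrete stabilizer is trivial by simple connectivity. This identifies the cover with $\mathbb R^n$ and $X_i$ with $\partial_i$.

In these coordinates a lift of $f$ is affine, with linear part $L=\operatorname{diag}(\pm\lambda_i)$. Each deck transformation is affine, with linear part of the form $D=\operatorname{diag}(\pm1)$. The translations have finite index in the deck group, so they form a lattice $\Lambda\subset\mathbb R^n$. Conjugating them shows that $L\Lambda=D\Lambda=\Lambda$.

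We claim that $D=I$. We cannot have $D=-I$, since the deck transformation would then have a fixed point. If $D\ne\pm I$, then, as $n\le3$, the image of one of the maps $D\pm I$ is a coordinate axis $\ell$. That map sends $\Lambda$ into $\Lambda$, so $\ell\cap\Lambda$ is infinite cyclic. But $L$ maps $\ell\cap\Lambda$ onto itself, which forces some $\lambda_i=1$. This proves the claim.

Thus $M=\mathbb R^n/\Lambda$. Since $L-I$ is invertible, the lift of $f$ has a fixed point. Taking it as the origin makes $f$ linear. ∎

The case $n=3$ is part 1 of the Theorem.

## 3. Two lemmas for the case $\lambda_c=1$

From now on $n=3$ and $\lambda_c=1$. Pass to the finite cover defined by the common kernel of the orientation characters $\pi_1(M)\to\{\pm1\}$ of the three line bundles. The map $f$ lifts because it preserves each bundle. We rename this cover $M$, and we rename the square of a lift $f$.

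By (1), there is now a global frame $S,C,U$ with
$$f_*S=\lambda^{-1}S,\qquad f_*C=C,\qquad f_*U=\lambda U,\qquad\lambda>1.\tag{4}$$
Let $\phi_t$ be the flow of $C$, which commutes with $f$. Let $\theta$ be the 1-form with $\theta(C)=1$ and $\theta(S)=\theta(U)=0$.

Call a function $h$ *invariant* if $h\circ f=h$. For an invariant $C^1$ function, differentiation gives $(Sh)\circ f=\lambda\,Sh$ and $(Uh)\circ f=\lambda^{-1}Uh$. So $Sh=Uh=0$ by (P), that is,
$$dh=(Ch)\,\theta\qquad\text{for every invariant }C^1\text{ function }h.\tag{5}$$
By (2) and (3), every frame satisfying (4) has brackets
$$[C,S]=aS,\qquad[C,U]=bU,\qquad[S,U]=\kappa C,\tag{6}$$
where $a,b,\kappa$ are smooth invariant functions.

These functions need not be constant, even when everything is real analytic. For example, take $f=A\times\mathrm{id}$ on $\mathbb T^2\times(\mathbb R/2\pi\mathbb Z)$ and $C=\partial_z$. If $S$ is $e^{\sin z}$ times a constant stable field, then $a=\cos z$. The next lemma shows that a rescaling always removes this problem.

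### Making the brackets constant

**Lemma 2.** *For every smooth invariant function $h$ there is a smooth invariant function $u$ such that $h+Cu$ is constant.*

*Proof.* Put $h_t=h\circ\phi_t$ and, for $\varepsilon>0$,
$$u_\varepsilon=\int_0^\infty e^{-\varepsilon t}\,h_t\,dt.$$
Each $h_t$ is invariant, so (5) gives $dh_t=(\partial_th_t)\,\theta$. Here $\partial_th_t=(Ch)\circ\phi_t$ is bounded uniformly in $t$. Hence $u_\varepsilon$ is an invariant $C^1$ function, and integration by parts gives
$$du_\varepsilon=(\varepsilon u_\varepsilon-h)\,\theta.\tag{7}$$

Since $|\varepsilon u_\varepsilon|\le\max|h|$, the forms $du_\varepsilon$ are uniformly bounded. So the functions $\varepsilon u_\varepsilon$ are uniformly bounded, and their differentials tend uniformly to $0$. Along some sequence $\varepsilon\to0$ they therefore converge uniformly to a constant $m$.

Fix $x_0\in M$. By (7), along this sequence $u_\varepsilon-u_\varepsilon(x_0)$ converges in $C^1$ to an invariant function $u$ with $du=(m-h)\theta$. This equation shows that $u$ is smooth and that $h+Cu=m$. ∎

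If $u$ is smooth and invariant, replacing $S$ by $e^uS$ preserves (4) and replaces $a$ by $a+Cu$. The same holds for $U$ and $b$. By Lemma 2 we may therefore assume that $a$ and $b$ are constant. We give $M$ the metric in which this new frame is orthonormal.

Since $\frac d{dt}\phi_t^*X=\phi_t^*[C,X]$ for every vector field $X$, we get $(\phi_t)_*S=e^{-at}S$ and $(\phi_t)_*U=e^{-bt}U$. Applying (1) to $\phi_1$ gives $b=-a$. Hence
$$(\phi_t)_*S=e^{-at}S,\qquad(\phi_t)_*C=C,\qquad(\phi_t)_*U=e^{at}U.\tag{8}$$
Finally, the Jacobi identity gives
$$(C\kappa)\,C=[C,[S,U]]=(a+b)[S,U]=0.$$
So $\kappa$ is also constant, by (5).

### Symmetries of the frame

**Lemma 3.** *Let $g$ be a diffeomorphism that commutes with $f$ and preserves each of $S,C,U$. Then $g^k=\phi_q$ for some integer $k\ge1$ and some real number $q$ with $|q|<1$.*

*Proof.* For $v\in\mathbb R^3$, let $E_x(v)$ be the image of $x$ under the time-one map of $v_1S+v_2C+v_3U$. By (4),
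$$f(E_x(v))=E_{f(x)}(Lv),\qquad L=\operatorname{diag}(\lambda^{-1},1,\lambda).$$
By the inverse function theorem and compactness, there is an open ball $B$ centered at $0$, of radius less than $1$, such that $(x,v)\mapsto(x,E_x(v))$ is a diffeomorphism from $M\times B$ onto an open neighborhood of the diagonal in $M\times M$.

The map $g$ is an isometry. By Arzelà–Ascoli there are $i<j$ with $g^i$ and $g^j$ as uniformly close as we wish, and then $g^{j-i}$ is equally close to the identity. So for some $k\ge1$ we can write
$$g^k(x)=E_x(v(x)),\qquad\text{with }v:M\to\lambda^{-1}B\text{ smooth}.$$

Since $g^k$ commutes with $f$, we have $E_{f(x)}(v(f(x)))=E_{f(x)}(Lv(x))$. Both arguments lie in $B$, so $v\circ f=Lv$. By (P), $v=(0,q,0)$ for a smooth invariant function $q$. Thus $g^k(x)=\phi_{q(x)}(x)$, with $|q|<1$.

The map $g^k$ also commutes with $\phi_t$, because it preserves $C$. So $\phi_{q(\phi_tx)}(\phi_tx)=\phi_{q(x)}(\phi_tx)$. Injectivity of $E_{\phi_tx}$ on $B$ gives $q\circ\phi_t=q$. Hence $Cq=0$, and $q$ is constant by (5). ∎

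## 4. Proof of part 2

### If $a=0$, then $f$ is a circle extension

By (8), every $\phi_t$ preserves the frame. Lemma 3 with $g=\phi_1$ gives $\phi_{k-q}=\mathrm{id}$, where $k-q>0$. If some $\phi_t$ fixes a point, then it is an isometry fixing a point and a frame at that point, so it is the identity. The flow therefore defines a free circle action.

The quotient is a closed surface, over which $M$ is a principal circle bundle. The map $f$ descends to this surface, and $S,U$ descend to a frame with multipliers $\lambda^{-1},\lambda$. By Lemma 1 with $n=2$, the quotient map is smoothly conjugate to a hyperbolic automorphism of $\mathbb T^2$. This is (a).

### If $a\ne0$, then an iterate of $f$ lies in an Anosov flow

By (8), the flow $\phi_t$ is Anosov. Choose $T$ with $e^{aT}=\lambda$. By (4) and (8), the map $g=\phi_{-T}\circ f$ preserves the frame. It also commutes with $f$, so Lemma 3 gives
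$$f^k=\phi_{kT+q}.$$
It remains to identify the flow.

**Suppose $\kappa\neq0$.** The fields $H=\frac2aC$, $X=S$ and $Y=\frac2{a\kappa}U$ satisfy
$$[H,X]=2X,\qquad[H,Y]=-2Y,\qquad[X,Y]=H.$$
These are the standard relations of $\mathfrak{sl}(2,\mathbb R)$, with $H=\operatorname{diag}(1,-1)$. By Lie–Palais, the fields generate a right action of $\widetilde{SL}(2,\mathbb R)$. They form a frame, so $M=\Gamma\backslash\widetilde{SL}(2,\mathbb R)$ with $\Gamma$ discrete and cocompact. The map $\phi_t$ is right multiplication by $\exp(atH/2)$. This is (c).

**Suppose $\kappa=0$.** What follows is the standard description of lattices in $\mathrm{Sol}$, which we prove for completeness.

The commuting fields $S,U$ generate an $\mathbb R^2$-action $\psi_v$. By (8),
$$\phi_t\,\psi_v\,\phi_{-t}=\psi_{D_tv},\qquad D_t=\operatorname{diag}(e^{-at},e^{at}).$$
Let $G$ be the group of affine maps of the plane $(v,t):z\mapsto D_tz+v$. It acts on $M$ by $(v,t)\mapsto\psi_v\phi_t$. The generators form a frame, so $M=G/\Gamma$ with $\Gamma$ discrete. Put
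$$\Lambda=\{v:(v,0)\in\Gamma\},\qquad P=\{t:(v,t)\in\Gamma\text{ for some }v\}.$$
Conjugation in $\Gamma$ shows that $D_t\Lambda=\Lambda$ for all $t\in P$.

Compactness of $M$ has two consequences. First, $P\neq0$, since otherwise $(v,t)\Gamma\mapsto t$ would map $M$ continuously onto $\mathbb R$. Second, $\Gamma$ has no common fixed point $z$ in the plane, since otherwise $(v,t)\Gamma\mapsto D_tz+v$ would map $M$ continuously onto $\mathbb R^2$.

Take $\gamma=(v,t)\in\Gamma$ with $t\ne0$. It has exactly one fixed point, and some $\gamma'\in\Gamma$ moves that point. So $\gamma$ and $\gamma'$ do not commute, and their commutator is a nonzero translation. Thus $\Lambda\ne0$. The discrete group $\Lambda$ is not cyclic, because $D_t\Lambda=\Lambda$ and $D_t$ has no eigenvalue $\pm1$. Hence $\Lambda$ is a lattice in $\mathbb R^2$.

It follows that $\operatorname{tr}D_t=2\cosh(at)$ is an integer for every $t\in P$. So the group $P$ is discrete, and $P=\tau\mathbb Z$ for some $\tau>0$. The map
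$$M\to\mathbb R/\tau\mathbb Z,\qquad(v,t)\Gamma\mapsto t\bmod\tau,$$
is a fibration that carries $\phi_t$ to translation by $t$. Its fiber over $0$ is $\{(v,0)\Gamma:v\in\mathbb R^2\}\cong\mathbb R^2/\Lambda$. This torus is a global cross-section with constant return time $\tau$.

Choose $w$ with $(w,\tau)\in\Gamma$. The return map is $v\mapsto D_\tau v-w$. Moving the origin to a fixed point turns it into the hyperbolic automorphism $D_\tau$ of $\mathbb R^2/\Lambda$. This is (b), and the Theorem is proved. ∎
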